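\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sm}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Deformation of bodies of constant width\\ in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{{\bf MSC 2020:} Primary: 52A55, 57N20. Secondary: 52A20, 52A27, 54B20.}}

\begin{abstract}\noindent
We prove that a body of constant width $w$ in hyperbolic space, or in the
sphere with $w\le\pi/2$, can be deformed to a ball through real analytic
bodies of the same constant width, keeping all its symmetries. The bodies
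with a given circumcentre form a Hilbert cube, and those with $C^1$ boundary
form a Hilbert space. The last statement answers, for $C^1$ bodies and in all
three geometries, a question of Bazylevych and Zarichnyi. In place of
Minkowski addition we use a correspondence with the Euclidean convex bodies
whose support functions satisfy one relation between opposite directions.
It also makes the self-dual cones with a given interior ray into a convex set.
\end{abstract}

\section{Introduction}

Let $X$ be the complete simply connected space of dimension $n\ge2$ and
constant curvature $\kappa\in\{-1,0,1\}$. Fix $w>0$, with $w\le\pi/2$ if
$\kappa=1$. A convex body $K\subset X$ has {\em constant width} $w$ if its
diameter is $w$ and, for each $x\in\partial K$ and each outer unit normal
$\nu$ at $x$, the segment of length $w$ leaving $x$ in the direction $-\nu$
lies in $K$. These bodies are exactly the {\em complete} sets of diameter $w$,
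those to which no point can be added without increasing the diameter
(see \cite{d1,bs,l1}). We denote by $\W$ the space of all of them with the
Hausdorff metric, and by $\Sm\subset\W$ the subspace of bodies with $C^1$
boundary.

When $X=\R^n$, constant width is the linear condition $H(u)+H(-u)=w$ on the
support function, and $\W$ is convex under Minkowski addition. Two basic
theorems rest on this. First, every such body is a limit of real analytic
ones of the same width \cite{s1,s2}. Second, $\W$ is a contractible manifold
modelled on the Hilbert cube $Q$ \cite{bz}, in fact $\R^n\times Q$ \cite{ajj}.
Bazylevych and Zarichnyi ask in \cite[Question 4.2]{bz} for the topology of
the space of smooth bodies of constant width. Spaces of smooth bodies with no
condition on the width are studied by Belegradek \cite{b}.

When $\kappa\ne0$ this linear structure is missing. Curves of constant width
have been described by support functions \cite{fi,le}, and a good deal is
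known about individual bodies in every dimension \cite{d1,bs,l1,l2}, but we
know of no version of the two theorems above for curved spaces of arbitrary
dimension. Our main result gives both, and determines the topology of $\Sm$.

\begin{theorem}\label{main}
For $X$ and $w$ as above:\\[2mm]
$(1)$~There is a homotopy $D_t:\W\to\W$, $0\le t\le1$, commuting with the
isometries of $X$, such that $D_0(K)=K$, $D_t(K)$ has real analytic boundary
for $t>0$, and $D_1(K)$ is the ball of radius $w/2$ about the circumcentre
of $K$.\\[2mm]
$(2)$~The circumcentre map $\W\to X$ is a locally trivial bundle with fibre
$Q$. If $\kappa\le0$, then $\W$ is homeomorphic to $\R^n\times Q$.\\[2mm]
$(3)$~Its restriction $\Sm\to X$ is a locally trivial bundle with fibre
$\ell^2$. If $\kappa\le0$, then $\Sm$ is homeomorphic to $\ell^2$.
\end{theorem}

\noindent
For $\kappa=0$, part (1) is a form of the classical smoothing and part (2) is
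in \cite{ajj}. The proof goes through an explicit description of all bodies of
constant width. Let $s(r)=\sinh r,\ r,\ \sin r$ for $\kappa=-1,0,1$. Fix
$o\in X$ and identify $T_oX$ with $\R^n$. Let $X_o=X$ if $\kappa\le0$, and let
$X_o$ be the open hemisphere centred at $o$ if $\kappa=1$. The map
$$P:X_o\to\R^n,\qquad P(\exp_o(ru))=s(r)u\quad(|u|=1),$$
is an analytic diffeomorphism onto $\R^n$, or onto the open unit ball if
$\kappa=1$.

\begin{theorem}\label{rep}
A nonempty compact set $K\subset X_o$ is a body of constant width $w$ if and
only if $P(K)$ is convex and its support function $H$ satisfies
\begin{equation}\label{rel}
s^{-1}(H(u))+s^{-1}(H(-u))=w\qquad\mbox{for all }u\in S^{n-1}.
\end{equation}
\end{theorem}

\noindent
The left side of (\ref{rel}) is the distance between two equidistant
hypersurfaces enclosing $K$. Lassak \cite{l2} also measures width by
equidistants, based on the supporting hyperplanes of $K$. Here the base
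hyperplanes pass through one fixed point.

A closed convex cone in $\R^{n+1}$ is self-dual exactly when it meets $S^n$
in a body of constant width $\pi/2$ (compare \cite{hn}). We topologize cones
by these intersections.

\begin{corollary}\label{cones}
Every self-dual cone in $\R^{n+1}$ is a limit of self-dual cones which have
all its orthogonal symmetries and whose boundaries are real analytic away from
the origin. The space of self-dual cones deformation retracts onto the
circular ones. The self-dual cones having $o$ in their interior correspond
bijectively, by $K\mapsto H^2$, to a convex set of functions on $S^{n-1}$.
\end{corollary}

Section 2 contains the proof of theorem \ref{rep}. In section 3 we rewrite
(\ref{rel}) as a differential inequality for an odd function. In section 4 we
find a deformation that makes this inequality strict, and obtain theorem
\ref{main}(1). Section 5 gives a second deformation, which creates a vertex.
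In section 6 the two are combined to prove the remaining statements.

\section{Geometry of equidistant hypersurfaces}

Put $c=s'$ and $\tau=s/c$, so that $c'=-\kappa s$. For $\kappa\neq0$ we realize
$X$ as the unit sphere or the hyperboloid in $\R o\oplus\R^n$. Then $P$ is the
projection onto $\R^n$. For $u\in S^{n-1}$ the function
$$\delta_u(x)=s^{-1}(\langle P(x),u\rangle)$$
is the signed distance from $x$ to the hyperplane through $o$ orthogonal to
$u$. It is smooth and $1$-Lipschitz on $X_o$, and $\delta_{-u}=-\delta_u$.

\begin{lemma}\label{geo}
The gradient lines of $\delta_u$ in $X_o$ are unit speed geodesics. Every unit
speed geodesic of $X_o$ is a gradient line of some $\delta_u$. In particular
\begin{equation}\label{dist}
d(x,y)=\max_{u\in S^{n-1}}\big(\delta_u(x)-\delta_u(y)\big),\qquad x,y\in X_o.
\end{equation}
\end{lemma}
\noindent{\em Proof.}
For $m\in X_o$ with $\delta_u(m)=0$, consider the geodesic
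$\gamma(r)=c(r)m+s(r)u$, where $|r|<\pi/2$ if $\kappa=1$. We have
$\delta_u(\gamma(r))=r$. As $\delta_u$ is $1$-Lipschitz, $\gamma$ is a
gradient line. For fixed $u$ these geodesics cover $X_o$.

Conversely, extend a given geodesic to a maximal one in $X_o$, and let $m$ be
its point nearest to $o$. Its velocity $u$ at $m$ is orthogonal to the segment
$om$. So $u\in\R^n$ and $\delta_u(m)=0$, and the geodesic has the above form.
Since $X_o$ is convex, (\ref{dist}) follows. \qed\\[3mm]
{\em Proof of theorem \ref{rep}.}
Let $h(u)=\max_K\delta_u=s^{-1}(H(u))$.

Suppose $K$ has constant width $w$. If $x\in K$ maximizes $\delta_u$, then
$\nabla\delta_u(x)$ is an outer unit normal at $x$. The segment of length $w$
in the opposite direction lies in $K$, and $\delta_u$ drops by $w$ along it.
Hence $h(u)+h(-u)\ge w$. The reverse inequality holds because $K$ has diameter
$w$. This proves (\ref{rel}).

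Next take any $x\in\partial K$, and $y\in K$ with $d(x,y)=w$. By (\ref{dist})
there is $u$ with $\delta_u(x)-\delta_u(y)=w$, and by (\ref{rel}) $x$
maximizes $\delta_u$. So the compact set $P(K)$, which has interior points,
has a supporting hyperplane at each boundary point. Such a set is convex
\cite[\S1.3]{s2}.

Conversely, suppose $P(K)$ is convex and (\ref{rel}) holds. By (\ref{dist}),
$K$ has diameter $w$. If $z\in X_o\setminus K$, separating $P(z)$ from $P(K)$
gives $u$ with $\delta_u(z)>h(u)$. If $y\in K$ minimizes $\delta_u$, then
$$d(z,y)\ge\delta_u(z)-\delta_u(y)>h(u)+h(-u)=w.$$
Thus the intersection $K'$ of the closed balls of radius $w$ centred in $K$
satisfies $K'\cap X_o=K$. This gives $K'=K$ if $\kappa\le0$. If $\kappa=1$ and
$z\in K'$, choose $x\in K$ with $x\ne-z$. As $w\le\pi/2$, the segment $xz$
lies in $K'$. Its intersection with $K$ is nonempty, closed and relatively
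open, so $z\in K$. In all cases $K$ is complete. \qed

\section{The odd part of the support function}

Put $\rho=w/2$. Let $\A$ be the set of odd continuous functions
$f:S^{n-1}\to(-\rho,\rho)$ for which
$$H=s(\rho+f)$$
is a support function, with the uniform topology. By theorem \ref{rep}, each
$f\in\A$ determines a body $K_f\in\W$, and $f\mapsto K_f$ is a homeomorphism
onto the set of bodies in $\W$ having $o$ as an interior point. It is
equivariant under the stabilizer $O(n)$ of $o$.

A body $K\in\W$ lies in an open hemisphere if $\kappa=1$. In all cases it has
a unique circumcentre, which depends continuously on $K$. By Jung's theorem
(see \cite{d2} for $\kappa\ne0$), its circumradius is at most the number $R$
given by
\begin{equation}\label{jung}
s(R)^2=\frac{2n}{n+1}\,s(\rho)^2 ,
\end{equation}
with $R<\pi/2$ if $\kappa=1$. Since $s(R)<\sqrt2\,s(\rho)\le s(w)$, the
number $a=R-\rho$ is less than $\rho$. Set
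$$\A_0=\{f\in\A:\ |f|\le a\}.$$
This set is compact by Blaschke's selection theorem, and contains the function
of every body with circumcentre $o$. For $f\in\A_0$ the points $Hu+\nabla H$
belong to $P(K_f)$, so they have norm at most $s(R)$. Applying this at $u$ and
at $-u$ we get
\begin{equation}\label{grad}
s(\rho+|f|)^2+c(\rho+|f|)^2\,|df|^2\le s(R)^2 .
\end{equation}

Let $g$ and $\nabla$ be the metric and connection of $S^{n-1}$, and write
$df^2=df\otimes df$. We define
$$E(f)=\tau(\rho+f)\,(g-\kappa\,df^2),\qquad B(f)=\nabla^2f+E(f).$$
For odd $f$, the antipodal map pulls $B(f)$ back to $B(-f)$.

\begin{proposition}\label{ineq}
An odd function $f:S^{n-1}\to(-\rho,\rho)$ belongs to $\A$ if and only if it
is of class $C^{1,1}$ and $B(f)\ge0$ almost everywhere. The set $\A_0$ is
bounded in $C^{1,1}$, and
\begin{equation}\label{interp}
\|f_1-f_2\|_{C^1}\le C\,\|f_1-f_2\|_{C^0}^{1/2},\qquad f_1,f_2\in\A_0 .
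\end{equation}
\end{proposition}
\noindent
Here and below $C$ and $c_i$ denote positive constants depending only on $n$,
$\kappa$ and $w$.\\[2mm]
{\em Proof.}
A support function is Lipschitz and semiconvex. Hence so is any $f\in\A$.
Being odd, $f$ is also semiconcave, and therefore $C^{1,1}$. A $C^{1,1}$
function $H$ is a support function if and only if $\nabla^2H+Hg\ge0$ almost
everywhere, and for $H=s(\rho+f)$ the chain rule gives
\begin{equation}\label{radii}
\nabla^2H+Hg=c(\rho+f)\,B(f).
\end{equation}
This proves the first statement. For $f\in\A_0$ we have
$-E(f)\le\nabla^2f\le E(-f)$, and both bounds are controlled by (\ref{grad}).
Then (\ref{interp}) is the usual interpolation inequality. \qed

\section{Deformation to a ball}

Averaging functions disturbs the inequality $B(f)\ge0$, because $E$ is not
linear. We first gain a margin that absorbs the error.

\begin{proposition}\label{shrink}
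There is a continuous family of odd $1$-Lipschitz maps
$\Psi_t:[-a,a]\to[-a,a]$, $0\le t\le1$, with $\Psi_0={\rm id}$ and $\Psi_1=0$,
such that for every $f\in\A_0$ we have $\Psi_t\circ f\in\A_0$ and
\begin{equation}\label{margin}
B(\Psi_t\circ f)\ge c_1t\,g\quad\mbox{almost everywhere.}
\end{equation}
\end{proposition}
\noindent{\em Proof.}
Each $\Psi_t$ will be smooth, so by proposition \ref{ineq} it is enough to
check (\ref{margin}) at the points where $f$ is twice differentiable and
$B(f)\ge0$.

If $\kappa\le0$ we take $\Psi_t(y)=\lambda y$ with $\lambda=1-t$. For
$\kappa=0$ we have $B(\lambda f)=\lambda B(f)+t\rho g$, as required.

Let $\kappa=-1$. For a unit tangent vector $e$ put
$$\sigma=df(e)^2,\quad\tau_0=\tanh\rho,\quad\tau_1=\tanh(\rho+f),\quad
S=\sinh^2\rho,\quad Y=\sinh^2(\rho+|f|).$$
By (\ref{jung}) and (\ref{grad}), $(1+\sigma)(1+Y)\le1+2S$. Using
$2-Y/S\le S/Y$, we obtain
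\begin{equation}\label{sig}
\frac{2\sigma}{1+\sigma}\le\frac{2(2S-Y)}{1+2S}\le\frac{2S}{1+2S}\cdot\frac SY .
\end{equation}
As $Y\ge S$, this gives $\sigma<1$. Consequently
\begin{equation}\label{lam}
\frac{\lambda(1+\lambda)\sigma}{1+\lambda^2\sigma}
=1-\frac{1-\lambda\sigma}{1+\lambda^2\sigma}
\le1-\frac{1-\sigma}{1+\sigma}=\frac{2\sigma}{1+\sigma}.
\end{equation}
We also have $\tau_1/\tau_0\le\sqrt{Y/S}\le Y/S$. Finally, $\tanh$ is concave
on $[0,\infty)$, so $\tanh(\rho+\lambda f)\ge\lambda\tau_1+t\tau_0$. Since
$\nabla^2f(e,e)\ge-\tau_1(1+\sigma)$, these facts and (\ref{sig}), (\ref{lam})
yield
\begin{eqnarray*}
B(\lambda f)(e,e)&\ge&-\lambda\tau_1(1+\sigma)+(\lambda\tau_1+t\tau_0)(1+\lambda^2\sigma)\\
&=&t\,(1+\lambda^2\sigma)\Big(\tau_0-\tau_1\frac{\lambda(1+\lambda)\sigma}{1+\lambda^2\sigma}\Big)
\ \ge\ \frac{t\,\tau_0}{1+2S}.
\end{eqnarray*}

Let $\kappa=1$. For $|y|\le a$ put $T_\pm(y)=\tan(\rho\pm y)>0$ and
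$\psi=T_+-T_-$. Then $\psi$ is odd, and $\psi'=2+T_+^2+T_-^2$ lies between $2$
and a constant $M$. Let $\Phi_\theta$, $\theta\ge0$, be the flow of
$\dot y=-\psi(y)$. It consists of odd $1$-Lipschitz maps of $[-a,a]$ into
itself, which tend uniformly to $0$. For $f_\theta=\Phi_\theta\circ f$,
differentiation gives
\begin{equation}\label{evol}
\frac{d}{d\theta}B(f_\theta)=-\psi'B(f_\theta)+A_1\,(g-df_\theta^2)+A_2\,df_\theta^2 ,
\end{equation}
where the coefficients, evaluated at $f_\theta$, are
\begin{eqnarray*}
A_1&=&\psi'T_+-\psi T_+'\ =\ T_+(1+T_-^2)+T_-(1+T_+^2),\\
A_2&=&2\psi'T_+-\psi''\ =\ 2(T_++T_-)(1+T_-^2).
\end{eqnarray*}
Both are at least $T_++T_-\ge2\tan\rho$. By (\ref{grad}),
$|df_\theta|\le|df|<1$. So the last two terms of (\ref{evol}) add up to at
least $2\tan\rho\cdot g$. Integrating from $B(f)\ge0$,
$$B(f_\theta)\ge\frac{2\tan\rho}{M}\,(1-e^{-M\theta})\,g .$$
We take $\Psi_t=\Phi_{t/(1-t)}$ for $t<1$ and $\Psi_1=0$. Since
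$B(0)=\tan\rho\cdot g$, (\ref{margin}) holds for all $t$. \qed

\begin{proposition}\label{smooth}
There is an $O(n)$-equivariant homotopy $F_t:\A_0\to\A_0$ with
$F_0={\rm id}$ and $F_1=0$ such that, for $t>0$, the function $F_t(f)$ is real
analytic and $B(F_t(f))\ge\frac12c_1t\,g$.
\end{proposition}
\noindent{\em Proof.}
The heat semigroup of $S^{n-1}$ is an average of rotations,
$$e^{\eta\Delta}\varphi=\int_{SO(n)}\varphi\circ A\ k_\eta(A)\,dA ,$$
where $k_\eta$ is the heat kernel of a suitably normalized bi-invariant
metric. For $\eta\le1$, the mean distance from $A$ to the identity is at most
$C\sqrt\eta$.

Let $\varphi=\Psi_t\circ f$ and $\varphi_\eta=e^{\eta\Delta}\varphi$. By
proposition \ref{ineq}, $d\varphi$ and $E(\varphi)$ are uniformly Lipschitz.
Hence $\|\varphi_\eta-\varphi\|_{C^1}\le C\sqrt\eta$, and both
$E(\varphi_\eta)$ and the average of $A^*E(\varphi)$ lie within $C\sqrt\eta$
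of $E(\varphi)$. Averaging the inequality
$\nabla^2(\varphi\circ A)\ge c_1t\,g-A^*E(\varphi)$, we find
$$B(\varphi_\eta)\ge(c_1t-C\sqrt\eta)\,g .$$
So $F_t(f)=e^{c_2t^2\Delta}(\Psi_t\circ f)$ has the stated lower bound if
$c_2$ is small. It is odd, bounded by $a$, analytic for $t>0$, continuous in
$(t,f)$, and equivariant. \qed\\[3mm]
{\em Proof of theorem \ref{main}(1).}
Given $K\in\W$, take its circumcentre as $o$, write $K=K_f$ with $f\in\A_0$,
and set $D_t(K)=K_{F_t(f)}$. By equivariance this does not depend on the
identification of $T_oX$ with $\R^n$, and it commutes with isometries. Local
orthonormal frames show that it is continuous. For $t>0$, by (\ref{radii}),
$P(D_t(K))$ has an analytic support function with $\nabla^2H+Hg>0$. Thus
$u\mapsto Hu+\nabla H$ is an analytic embedding onto its boundary, and
$\partial D_t(K)$ is analytic too. \qed

\section{Creation of a vertex}

\begin{proposition}\label{vertex}
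There is a homotopy $G_t:\A_0\to\A$ with $G_0(f)=f$ such that
$K_{G_t(f)}\notin\Sm$ for all $f\in\A_0$ and $t>0$.
\end{proposition}
\noindent{\em Proof.}
Fix $u_0\in S^{n-1}$. For $t>0$ let $\varphi=F_t(f)$ and $H=s(\rho+\varphi)$,
and write $r(H)=\nabla^2H+Hg$. By (\ref{radii}) and proposition \ref{smooth},
$\beta g\le r(H)\le Cg$ with $\beta=c_3t$. Put
$$z=H(u_0)u_0+\nabla H(u_0),\qquad q(u)=H(u)-\langle z,u\rangle .$$
Then $r(q)=r(H)$. The function $H-\beta$ is the support function of a convex
set containing $z-\beta u_0$, so
\begin{equation}\label{qq}
q(u)\ge\beta\,(1-\langle u,u_0\rangle).
\end{equation}
As $q\ge0$ and its Hessian is bounded, we also have $|dq|^2\le Cq$.

Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,1]$ and
to $0$ on $[2,\infty)$, and convex where $\zeta\le1/2$. Then
$\zeta''\ge-C\zeta$. For large $L$ define
$$\tilde H(u)=\langle z,u\rangle+q(u)\,\zeta\Big(\frac{-\log q(u)}{L}\Big).$$
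This function is smooth, equals $\langle z,u\rangle$ near $u_0$, and equals
$H$ where $q\ge e^{-L}$. By (\ref{qq}) it differs from $H$ only in a small cap
about $u_0$, and $\|\tilde H-H\|_{C^1}\le Ce^{-L/2}$. Away from $u_0$ we
compute
$$r(\tilde H)=\Big(\zeta+\frac{|\zeta'|}{L}\Big)r(H)
+\Big(\frac{|\zeta'|}{L}+\frac{\zeta''}{L^2}\Big)\frac{dq^2}{q}
-\frac{q|\zeta'|}{L}\,g .$$
Therefore
\begin{equation}\label{two}
\Big[\zeta\Big(\beta-\frac{C}{L^2}\Big)+\frac{|\zeta'|}{L}(\beta-e^{-L})\Big]g
\ \le\ r(\tilde H)\ \le\ r(H)+\frac CL\,g .
\end{equation}

Let $\tilde\varphi=s^{-1}(\tilde H)-\rho$ on the hemisphere centred at $u_0$,
and extend it as an odd function. For large $L$ it is smooth and
$|\tilde\varphi|<\rho$. On that hemisphere the first inequality of (\ref{two})
gives $B(\tilde\varphi)\ge0$. The second gives
$B(\tilde\varphi)\le B(\varphi)+Cg/L$. Since
$B(\varphi)+B(-\varphi)=E(\varphi)+E(-\varphi)$ involves no second
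derivatives, it follows that
$$B(-\tilde\varphi)\ge B(-\varphi)-\frac CL\,g\ge\Big(\frac{c_1t}2-\frac CL\Big)g\ge0$$
there. This is the inequality $B(\tilde\varphi)\ge0$ on the opposite
hemisphere. Hence $\tilde\varphi\in\A$. All directions near $u_0$ are outer
normals of $P(K_{\tilde\varphi})$ at $z$, so $K_{\tilde\varphi}\notin\Sm$.

All the requirements on $L$ are met by $L=c_4/t$ with $c_4$ large. With this
choice we put $G_t(f)=\tilde\varphi$. By (\ref{interp}), $z$ depends
continuously on $(t,f)$, and so does $G_t(f)$. Moreover $G_t(f)\to f$
uniformly as $t\to0$. \qed

\section{The topology of $\W$ and $\Sm$}

Let $\W_o\subset\W$ be the compact set of bodies with circumcentre $o$, and
let $\Sm_o=\Sm\cap\W_o$. We regard $\W_o$ as a subset of $\A_0$. For
$f\in\A$, the circumcentre of $K_f$ is at distance at most $R$ from $o$.
Moving it to $o$ by the transvection along the joining segment defines a
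retraction
$$\pi:\A\to\W_o$$
which preserves congruence classes.

\begin{lemma}\label{ar}
$\W_o$ is an absolute retract.
\end{lemma}
\noindent{\em Proof.}
Let $Z_0$ be a nonempty closed subset of a metric space $Z$, and let
$y\mapsto f_y$ be a continuous map $Z_0\to\W_o$. We extend it by a
modification of Dugundji's formula \cite{du}. There are a locally finite
partition of unity $\{b_i\}$ on $Z\setminus Z_0$ and points $y_i\in Z_0$ such
that $d(y,y_i)\le2d(y,Z_0)$ whenever $b_i(y)>0$. Write $f_i=f_{y_i}$. For
$y\notin Z_0$ set
$$\epsilon(y)=\sum_{i,j}b_i(y)b_j(y)\|f_i-f_j\|_{C^0}^{1/2},\qquad
t(y)=\min\{1,c_5\epsilon(y)\},$$
$$\varphi_i=\Psi_{t(y)}\circ f_i,\qquad f_y=\sum_ib_i(y)\varphi_i .$$
By (\ref{margin}), (\ref{interp}), and the fact that $\Psi_t$ is
$1$-Lipschitz,
$$B(f_y)=\sum_ib_iB(\varphi_i)+\sum_ib_i\big(E(f_y)-E(\varphi_i)\big)
\ge\big(c_1t(y)-C\epsilon(y)\big)g .$$
With $c_5=C/c_1$ this is nonnegative when $t(y)<1$. When $t(y)=1$ we have
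$f_y=0$. So $f_y\in\A_0$ in both cases.

If $y$ tends to $y_0\in Z_0$, the points $y_i$ with $b_i(y)>0$ tend to $y_0$.
Hence $t(y)\to0$ and $f_y\to f_{y_0}$. Thus $y\mapsto\pi(f_y)$ is a continuous
extension to $Z$. \qed\\[3mm]
We use two results of infinite-dimensional topology. A closed set
$N\subset Q$ is a {\em Z-set} if the identity is a uniform limit of maps
$Q\to Q\setminus N$.\\[2mm]
(a)~(Toru\'nczyk \cite{t}.) A nonempty compact metric absolute retract is
homeomorphic to $Q$ if it has pairs of self-maps with disjoint images
arbitrarily close to the identity.\\[2mm]
(b)~(Curtis \cite{c}.) Let $N\subset Q$ be a countable union of Z-sets. If
there is a homotopy $\Gamma_t:Q\to Q$ with $\Gamma_0={\rm id}$ and
$\Gamma_t(Q)\subset N$ for $t>0$, then $Q\setminus N$ is homeomorphic to
$\ell^2$.\\[2mm]
Smoothing homotopies are combined with criteria of this kind, for Euclidean
bodies, in \cite{b}.\\[3mm]
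{\em Proof of theorem \ref{main}(2) and (3).}
The homotopies $\pi\circ F_t$ and $\pi\circ G_t$ of $\W_o$ start at the
identity. For $t>0$ their images lie in $\Sm_o$ and in $N=\W_o\setminus\Sm_o$
respectively. By lemma \ref{ar} and (a), $\W_o$ is a Hilbert cube.

A convex body has $C^1$ boundary exactly when each boundary point has only one
outer unit normal. So $N$ is the union of the closed sets $N_j$, $j\ge1$, of
bodies having a boundary point with two outer normals at an angle of at least
$1/j$. The homotopy $\pi\circ F_t$ shows that each $N_j$ is a Z-set. By (b)
with $\Gamma_t=\pi\circ G_t$, the space $\Sm_o$ is homeomorphic to $\ell^2$.

Finally, let $\Lambda_x$ be the transvection taking $o$ to $x\in X_o$. The map
$(x,K)\mapsto\Lambda_x(K)$ trivializes both circumcentre maps over $X_o$.
The point $o$ is arbitrary, and $X_o=X$ when $\kappa\le0$. Since
$\R^n\times\ell^2$ is homeomorphic to $\ell^2$, the proof is complete.
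\qed\\[3mm]
{\em Proof of corollary \ref{cones}.}
The first two statements are theorem \ref{main}(1) with $\kappa=1$ and
$w=\pi/2$; note that $D_t$ fixes balls. A self-dual cone has $o$ in its
interior exactly when the corresponding body $K$ lies in $X_o$. In this case
(\ref{rel}) says that $H>0$ and
$$H(u)^2+H(-u)^2=1 .$$
Conversely, a positive support function satisfying this identity is less than
$1$, so by theorem \ref{rep} it comes from such a cone. If $H_0$ and $H_1$ are
two such functions, Firey's mean $((1-\lambda)H_0^2+\lambda H_1^2)^{1/2}$,
$0\le\lambda\le1$, is again a positive support function \cite{f}, and it
satisfies the same identity. \qed\\[3mm]
{\em Remark.}
The question in \cite{bz} does not specify a degree of smoothness. Theorem
\ref{main}(3) treats the usual meaning in convex geometry, a unique supporting
hyperplane at each boundary point. For $C^k$, $C^\infty$ or analytic bodies,
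theorem \ref{main}(1) shows that the corresponding subspace is dense in $\W$
and has the homotopy type of $X$, but we do not determine its homeomorphism
type.

\end{document}
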